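# Near-Optimal LZ77 Parsing for Huffman and Arithmetic Coding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Most LZ77 compressors pass their phrases to an entropy coder, so the price of a phrase depends on the whole parsing. We study the problem of choosing the parsing and the codes together so as to minimize the output. No guarantee better than the trivial factor $O(\log n)$, where $n$ is the length of the string, appears to have been known. We give a polynomial-time approximation scheme, for both Huffman and arithmetic coding, when phrase lengths are grouped into logarithmic buckets as in DEFLATE. The alphabet is arbitrary, and distances may be grouped or coded individually. With individually coded distances, we show that the exact problem is NP-hard. When lengths are also coded individually, we give an $O(\log\log n)$-approximation, and we prove that the greedy parsing loses a factor $\Theta(\log n)$ even on binary strings.

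## 1 Introduction

An LZ77 compressor [16] splits a string into phrases, each of which is a letter or a reference to an earlier substring, and then encodes the phrases. A string has many such parsings, and the decoder accepts any of them. A basic question is how to find the one with the shortest encoding.

The question is well understood when the phrase encoders are fixed in advance. The greedy parsing minimizes the number of phrases [13]. For variable-length encoders, an optimal parsing is a shortest path [12], and Ferragina, Nitto and Venturini [5] showed how to find it efficiently. Kosolobov [9] determined the worst-case loss of the greedy parsing under universal integer codes: it is $\Theta(\log n/\log\log\log n)$ on constant alphabets and $\Theta(\log n)$ in general.

In practice the encoders are usually not fixed. DEFLATE [3], for example, builds Huffman codes from the statistics of the chosen parsing. The best parsing then depends on the codes, and the best codes depend on the parsing. Optimal parsing for Huffman and arithmetic coders was left open in [5]. Formalizing such schemes and analyzing the greedy parsing for them was posed as a major open problem in [9].

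Compressors such as Zopfli [17] alternate between optimizing the parsing and optimizing the codes, without a guarantee on the result. Wu [15] bounds the entropy-coded size of a given parsing, and Mitzenmacher [10] proved hardness for the different problem of choosing several preset dictionaries. For the joint problem we know of no earlier hardness result, and of no approximation factor better than the immediate $O(\log n)$.

We consider the following model, defined precisely in Section 2. Letters, distances and lengths each have their own code, chosen together with the parsing. Numbers are coded either individually or as a bucket followed by raw extra bits. Let $\mathsf{OPT}$ be the minimum size in bits of an encoding, and $\mathsf{GR}$ the minimum size achievable with the greedy parsing. Table 1 lists our results, all of which hold for both Huffman and arithmetic coding.

*Table 1. Ratios to $\mathsf{OPT}$.*

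| lengths | distances | greedy parsing, worst case | polynomial time |
|---|---|---|---|
| logarithmic buckets | any buckets | $\Omega(\frac{\log n}{\log\log n})$ and $O(\log n)$ | $1+\varepsilon$ |
| logarithmic buckets | individual | $\Omega(\frac{\log n}{\log\log n})$ and $O(\log n)$ | $1+\varepsilon$; exact is NP-hard |
| individual | individual | $\Theta(\log n)$ | $O(\log\log n)$; exact is NP-hard |

First, we treat logarithmic length buckets. If an optimal encoding has $m$ phrases and spends $h$ bits per phrase, Theorem 5 finds an encoding of size $m(h+O(\log 2h))$. Our main result, Theorem 6, is a deterministic polynomial-time approximation scheme. For individually coded distances, Theorem 8 shows that neither an exact polynomial algorithm nor a fully polynomial scheme exists unless $\mathrm{P}=\mathrm{NP}$.

Then we let the coder assign an arbitrary codeword to every length. This case is more difficult, because shortening a phrase may turn a frequent length into a rare one. Theorem 7 gives an $O(\log\log n)$-approximation, while Theorem 9 shows that the greedy parsing can lose $\Theta(\log n)$. The latter holds on binary strings, so the bound of [9] for constant alphabets does not carry over to entropy coding.

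The main tool is a rounding lemma for covering a line by labelled intervals, where one pays for the entropy of the labels. It extends minimum-entropy set cover [2, 8], whose greedy analysis we also use. Linear programs of a similar kind appear in dynamic facility location [1] and in tokenization [14]. Enumerating the short codewords of an unknown code is familiar from the approximation scheme of [7].

Section 2 fixes the model and Section 3 proves the covering lemmas. Sections 4 and 5 contain the algorithms, Section 6 the lower bounds, and Section 7 some open problems.

## 2 Preliminaries

Logarithms are binary, and $[i..j]$ denotes the set of integers from $i$ to $j$. Let $s=s[1..n]$ be a string with letters from $[1..n]$. A *cut* is an integer in $[0..n]$. For cuts $i<j$, the substring $s[i+1..j]$ is a *copy with distance* $d\in[1..i]$ if $s[k]=s[k-d]$ for all $k\in[i+1..j]$. Every nonempty substring of a copy is a copy with the same distance.

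A *phrase* is either a copy with a specified distance or a single letter, called a *literal*. A *parsing* is a decomposition of $s$ into phrases, as in [5, 13]. The *greedy parsing* always takes a longest possible next phrase. We denote its number of phrases by $z$. No parsing has fewer.

A *format* consists of two fixed, efficiently computable partitions of the positive integers into intervals called *buckets*, one for distances and one for lengths. The size of a bucket is a power of two and does not exceed its least element. A number $y$ is written as a codeword for its bucket $\langle y\rangle$, followed by $\mathrm{ext}(y)=\log|\langle y\rangle|$ extra bits.

In the *plain format*, all buckets are singletons. The length buckets are *logarithmic* if $|\langle\ell\rangle|\ge\ell/\kappa$ for all $\ell$ and some constant $\kappa\ge1$. This is the DEFLATE scheme extended to unbounded lengths.

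We identify a code with its codeword lengths. Thus a *code* is a function $v$ from symbols to $[0,\infty]$ whose *Kraft sum* $\sum_\lambda2^{-v(\lambda)}$ is at most 1. In the *arithmetic model* all codes are allowed. In the *Huffman model* the finite values must be positive integers. If symbol $\lambda$ occurs $k_\lambda$ times in a sequence of $k$ symbols, then every code satisfies

$$\sum_\lambda k_\lambda v(\lambda)\ \ge\ \sum_\lambda k_\lambda\log\frac{k}{k_\lambda}.\tag{1}$$

We also use the Elias code $\gamma(j)=2\lfloor\log j\rfloor+1$ on positive integers [4].

An *encoding* is a parsing together with three codes $v_c,v_d,v_\ell$. Each phrase has a one-bit flag indicating its kind. A literal $a$ costs $1+v_c(a)$, and a copy with distance $d$ and length $\ell$ costs

$$1+v_d(\langle d\rangle)+\mathrm{ext}(d)+v_\ell(\langle\ell\rangle)+\mathrm{ext}(\ell).$$

The *size* of an encoding is the total cost of its phrases. The *label* of a phrase is its letter if it is a literal, and its distance bucket otherwise.

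We have $z\le\mathsf{OPT}\le\mathsf{GR}=O(z\log n)$. Rounding codeword lengths up shows that the optima in the two models differ by a factor of at most 3. For fixed codes, a best parsing is a shortest path through the cuts. An algorithm therefore only needs to find codes under which some parsing is cheap.

The size does not include the frequency tables from which the decoder rebuilds the codes. These matter only for very compressible strings.

**Lemma 1.** *If $z\ge n^\delta$ for a constant $\delta>0$, including the tables multiplies the size of any encoding by $O(1)$. If $z\ge n^{1-o(1)}$, it multiplies the size by $1+o(1)$.*

*Proof.* The table for $k$ distinct symbols, with their frequencies, takes $O(k\log(2n/k)+\log n)$ bits. If $k\le z/\log^2n$, this is $o(z)$. Otherwise we compare it with the cost of the symbols themselves, which is at least $k\log k$ by (1). The ratio is $O(\log(2n/k)/\log k)$, which is $O(1)$ in the first case of the lemma and $o(1)$ in the second. ∎

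## 3 Covering by Labelled Intervals

The first lemma is the greedy bound for minimum-entropy set cover [2, 8]. We need it for a subset of the elements that the algorithm does not know, so we include the proof.

**Lemma 2.** *Suppose each of at most $N$ elements has a nonempty set of admissible labels. In polynomial time one can find a distribution $p$ on the labels and an admissible label $\varphi(o)$ for each element $o$ with the following property. For any distinct elements $o_1,\dots,o_k$, any admissible labels $\lambda_1,\dots,\lambda_k$ for them, and any code $v$,*

$$\sum_{i}\log\frac1{p(\varphi(o_i))}\le\sum_iv(\lambda_i)+k\log\frac{3N}k.$$

*Proof.* Repeatedly choose a label admissible for the most unassigned elements, and assign all those elements to it. Let $p(\lambda)$ be the fraction of the elements assigned to $\lambda$.

Order the $k_\lambda$ elements $o_i$ with $\lambda_i=\lambda$ by their time of assignment. When the $j$th from the end is assigned, at least $j$ unassigned elements admit $\lambda$. Its assigned label therefore has probability at least $j/N$. These elements contribute at most $\log(N^{k_\lambda}/k_\lambda!)\le k_\lambda\log(3N/k_\lambda)$. Sum over $\lambda$ and apply (1). ∎

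The last term in the lemma is increasing in $k$ for $k\le N$.

In parsing, we do not know which substrings need labels. The next lemma chooses the substrings as well. A *job* $e$ consists of a nonempty interval in $[1..n]$, a label $\lambda_e$, and a rational *base cost* $b_e\ge1$.

**Lemma 3.** *Let $1/\varepsilon\ge2$ be a power of two. Given a set of jobs covering $[1..n]$, one can find a code $u$, whose finite values are positive integers, and a set $X$ of jobs covering $[1..n]$ such that*

$$\sum_{e\in X}\bigl(b_e+u(\lambda_e)\bigr)\le(1+O(\varepsilon))\sum_{e\in X^*}\bigl(b_e+v(\lambda_e)+O(\log\tfrac1\varepsilon)\bigr)$$

*for every code $v$ and every set $X^*$ of jobs partitioning $[1..n]$. The algorithm is deterministic and runs in time polynomial in the input size and $1/\varepsilon$.*

*Proof.* Put $\beta=6\log(1/\varepsilon)+4$ and $T=\lceil\log(\text{number of labels})\rceil+1$. For every job $e$ and every $t\in[1..T]$, create an *item* $f$ with the same interval, cost $c_f=b_e+t+\beta$, and *class* $(\lambda_e,t)$. For a class $g=(\lambda,t)$, write $t_g=t$. Minimize $c(x)=\sum_fc_fx_f$ over $x,y\ge0$ subject to

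$$\sum_{f\ni i}x_f\ge1,\qquad\sum_{f\ni i,\ f\in g}x_f\le y_g,\qquad\sum_g2^{-t_g}y_g\le1,\tag{2}$$

for all points $i$ and classes $g$. Let $L$ be the optimum, and fix an optimal $y$.

Given $X^*$ and $v$, set $t(\lambda)=\min\{\lceil v(\lambda)\rceil+1,T\}$. Then $\sum_\lambda2^{-t(\lambda)}\le1$. Taking the classes $(\lambda,t(\lambda))$ and their items from $X^*$ gives a feasible solution. Hence

$$L\le\sum_{e\in X^*}(b_e+v(\lambda_e)+\beta+2).$$

We cover the points in rounds $r=0,1,\dots$. At the start of round $r$ we have a vector $x$ with three properties:

- It satisfies the first constraint of (2) at every point not yet covered.
- It satisfies the second constraint with $\varepsilon^{-r}y_g$ in place of $y_g$.
- Its cost is at most $L_r=\varepsilon^rL$.

An optimal solution of (2) has these properties for $r=0$.

*Sampling.* Put $K=4\varepsilon^{-5}$. Open each class $g$ independently with probability $\pi_g=\min\{1,K\varepsilon^{-r}y_g\}$. Set $\hat x_f=x_f/\pi_g$ for items of open classes, and $\hat x_f=0$ otherwise. Write $x(O)=\sum_{f\in O}x_f$. If the items of $O$ have a common point, then $\mathbb E\,\hat x(O)=x(O)$ and

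$$\operatorname{Var}\hat x(O)\le\sum_{g:\,0<\pi_g<1}\frac{x(O\cap g)^2}{\pi_g}\le\frac{x(O)}K.\tag{3}$$

Most points thus remain almost covered. However, a long interval is likely to contain some poorly covered point, so we cannot afford to repair every item containing one. We select the items used for repair as follows.

Order the items by left endpoint, breaking ties arbitrarily. For $i\in f$, let $O(f,i)$ be the set of items that contain $i$ and do not come after $f$. This set only shrinks as $i$ moves right within $f$. Call $f$ *late at* $i$ if $x(O(f,i))\ge1-\varepsilon$.

If $f$ is late somewhere, let $O_f=O(f,i)$ for the last point $i$ at which it is late, and put

$$\delta_f=\hat x(O_f)/x(O_f)-1.$$

Otherwise put $\delta_f=0$. Call $f$ *unlucky* if $\delta_f<-\varepsilon$. By (3), $\mathbb E\,\delta_f^2\le2/K$. Therefore

$$\Phi=\frac{c(\hat x)}{L_r}+\frac{\varepsilon K}{2L_r}\sum_fc_fx_f\delta_f^2+\frac{\varepsilon^{r+1}}K\sum_{g\text{ open}}2^{-t_g}$$

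has expectation at most $1+2\varepsilon$. Since $\Phi$ is a quadratic polynomial in the indicators of the open classes, the method of conditional expectations [11] finds an outcome with $\Phi\le1+2\varepsilon\le2$ in polynomial time. For this outcome,

$$c(\hat x)\le(1+2\varepsilon)L_r,\qquad\sum_{f\text{ unlucky}}c_fx_f\le\varepsilon^2L_r,\qquad\sum_{g\text{ open}}2^{-t_g}\le8\varepsilon^{-6-r}.\tag{4}$$

*Covering and repair.* Call an uncovered point $i$ *good* if $\sum_{f\ni i}\hat x_f\ge(1-\varepsilon)^2$. The vector $\hat x/(1-\varepsilon)^2$ fractionally covers the good points. Point–interval incidence matrices are totally unimodular, so we can cover the good points by items of open classes at cost at most $(1+2\varepsilon)(1-\varepsilon)^{-2}L_r$. We add the corresponding jobs to $X$.

Let $i$ be an uncovered point that is not good. If $f$ is late at $i$, then $O_f\subseteq O(f,i)$, so $\hat x(O_f)<(1-\varepsilon)^2\le(1-\varepsilon)x(O_f)$. Thus every item late at $i$ is unlucky.

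The items that contain $i$ and are not late at $i$ form an initial segment of the items containing $i$, of weight less than $1-\varepsilon$. Hence the late items have weight at least $\varepsilon$. Replace $x_f$ by $x_f/\varepsilon$ for unlucky items and by 0 for all others. By (4), the new vector has the three required properties for round $r+1$.

Every item costs at least 1, so no uncovered point remains once $L_r<1$.

*The code.* Let $u(\lambda)$ be the minimum of $t+\beta(r+1)$ over all $t,r$ such that $(\lambda,t)$ was opened in round $r$, or $\infty$ if there are none. By (4), its Kraft sum is at most

$$\sum_{r\ge0}8\varepsilon^{-6-r}(\varepsilon^6/16)^{r+1}<1.$$

A job $e$ chosen through an item $f$ in round $r$ has $b_e+u(\lambda_e)\le(r+1)c_f$. The total cost is therefore at most

$$(1+2\varepsilon)(1-\varepsilon)^{-2}\sum_{r\ge0}(r+1)\varepsilon^rL=(1+O(\varepsilon))L.\qquad∎$$

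To *trim* a cover, scan its intervals in order of their left endpoints and delete from each the prefix already covered. The nonempty remainders partition $[1..n]$.

## 4 Upper Bound

In this section the length buckets are logarithmic and the distance buckets are arbitrary. The key property is that one fixed length code makes trimming cheap.

**Lemma 4.** *Give the $j$th length bucket a codeword of length $\gamma(j)$. For all $\ell'\le\ell$ and $0<\varepsilon\le1/2$, the codeword and extra bits of $\ell'$ together take at most $(1+\varepsilon)\,\mathrm{ext}(\ell)+O(\log\frac1\varepsilon)$ bits.*

*Proof.* The least elements of consecutive buckets grow by a factor of at least $1+1/\kappa$. So the bucket of $\ell'$ has index $O(\log2\ell)$, and $\ell'$ takes at most $\log\ell+O(\log\log4\ell)$ bits. Now use $\log\ell\le\mathrm{ext}(\ell)+\log\kappa$, together with $A\log y\le\varepsilon y+O(\log\frac1\varepsilon)$ for any constant $A$. ∎

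**Theorem 5.** *Fix a format with logarithmic length buckets, in either model. If an optimal encoding has $m$ phrases and size $mh$, an encoding of size $m(h+O(\log2h))$ can be found in deterministic polynomial time.*

*Proof.* Use the length code of Lemma 4, and make every possible phrase a job. A literal has base cost 1. A copy has base cost $1+\mathrm{ext}(d)$ plus the bound of Lemma 4, which pays for any of its suffixes.

Apply Lemma 3, taking for $X^*$ the optimal parsing and for $v$ the optimal letter and distance codes increased by 1. Trimming gives an encoding of size $(1+O(\varepsilon))mh+O(m\log\frac1\varepsilon)$. Since $1\le h=O(\log n)$, we can try all relevant powers of two for $1/\varepsilon$. One of them is $\Theta(h)$. ∎

The additive loss in Theorem 5 is negligible for expensive phrases. To obtain an approximation scheme, we guess the short codewords and merge consecutive cheap phrases into single jobs.

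**Theorem 6.** *Fix a format with logarithmic length buckets and a constant $\varepsilon>0$. In either model, an encoding of size at most $(1+\varepsilon)\mathsf{OPT}$ can be found in deterministic polynomial time.*

*Proof.* It suffices to obtain the ratio $1+O(\varepsilon)$ for $\varepsilon=1/C$, where $C$ is a sufficiently large power of two. Put $H=C^2$. We can try all parsings with fewer than $H$ phrases, so assume $\mathsf{OPT}\ge H$. Fix an optimal encoding whose parsing $P$ has $m$ phrases.

*Making room.* Call a code *loose* if its Kraft sum is at most $1-2^{-C-1}$. We modify the optimal codes, increasing the size by $O(\varepsilon\,\mathsf{OPT})$, so that:

- (a) All finite codeword lengths are multiples of $\varepsilon$.
- (b) Each code is loose or has no finite codeword length above $C$.
- (c) If the length code is not loose, every phrase of $P$ has length at most $\Lambda=\kappa2^C$.

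In the arithmetic model, round every length up to a multiple of $\varepsilon$ and add $\varepsilon$. All three codes become loose, since $2^{-\varepsilon}\le1-\varepsilon/2$.

In the Huffman model, suppose a code has a codeword longer than $C$. In the binary code tree, the siblings of its ancestors at depths $1,\dots,C$ have disjoint subtrees. One of these subtrees is used by at most $m/C$ phrases. Push it down one level. This costs at most $\varepsilon m$ bits and frees a node of depth at most $C+1$, giving (b).

If the length code is still not loose and $P$ uses a length bucket with at least $C$ extra bits, lengthen that bucket's codeword by one. This costs at most $\varepsilon\,\mathsf{OPT}$ and makes the code loose. If $P$ uses no such bucket, (c) already holds.

*Guessing.* Call a symbol *heavy* if its codeword length in the modified code is at most $H$. Each code has at most $2^H$ heavy symbols. We enumerate the polynomially many possibilities for the heavy symbols, their codeword lengths, and which codes are loose. We discard guesses that violate the Kraft conditions, and analyze the correct guess.

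By (b), a code that is not loose is now known completely, and we keep it. A loose code can be *extended* by any code $u$: each symbol $\lambda$ gets length $u(\lambda)+C+1$, or its guessed length if it is heavy and that is smaller. The Kraft sum remains at most 1.

Call a phrase *light* if its label is not heavy. The number $m'$ of light phrases in $P$ is $O(\mathsf{OPT}/H)$, so

$$C(m'+1)=O(\varepsilon\,\mathsf{OPT}).\tag{5}$$

*Case 1: the length code is loose.* Extend it by the code of Lemma 4. Let $w(\ell)$ be the resulting cost of a length $\ell$, including extra bits. Then

$$w(\ell')\le(1+\varepsilon)\,\mathrm{ext}(\ell)+O(C)\qquad\text{for }\ell'\le\ell.\tag{6}$$

In particular, $w(\ell)$ is at most $1+\varepsilon$ times the previous cost of $\ell$. This is immediate for a heavy bucket. For any other bucket the previous cost exceeded $\mathrm{ext}(\ell)+H$, and (6) applies.

Create two kinds of jobs, using $w$ to price lengths:

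1. Every possible light phrase whose label belongs to a loose code is a job with that label. Its base cost is its cost without the label's codeword.
2. Every interval that can be parsed into phrases with heavy labels is a job with a common dummy label. Its base cost is the minimum cost of such a parsing, found by a shortest path.

Add to every base cost a surcharge $O(C)$, large enough to pay for both the additive term in (6) and $C+1$ further bits.

The light phrases of $P$ and its maximal runs of other phrases partition $[1..n]$ into at most $2m'+1$ jobs. As a reference code, give the dummy label length 1 and increase the modified letter and distance codes by 2. By Lemma 3 and (5), we obtain a code $u$ and a cover of cost $(1+O(\varepsilon))\mathsf{OPT}$.

Extend the letter and distance codes, where loose, by $u$, and trim the cover. Within each job, trimming deletes some phrases and shortens at most one copy. By (6), the surcharge and another factor $1+\varepsilon$ pay for the shortening and the extension. The resulting encoding has size $(1+O(\varepsilon))\mathsf{OPT}$.

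*Case 2: the length code is not loose.* Trimming may now be impossible, but (c) gives $n\le\Lambda m$. Hence there are at most $N=\Lambda^2m$ intervals of length at most $\Lambda$.

Give letters *type* 0, and give a distance bucket with $x$ extra bits type $x+1$. For each type $\tau$, apply Lemma 2 to those intervals that can form a phrase with a label of type $\tau$, with these labels admissible. Let $p_\tau$ be the resulting distribution. Extend the loose codes by

$$u(\lambda)=\gamma(\tau+1)+\lceil\log(1/p_\tau(\lambda))\rceil\qquad\text{for }\lambda\text{ of type }\tau.$$

Keep the cuts of $P$, and give each light phrase the label of the same type assigned to it by Lemma 2. The extra bits do not change. If there are $k_\tau$ light phrases of type $\tau$, their total cost increases by at most

$$k_\tau\,O(C+\log(\tau+1))+k_\tau\log(3N/k_\tau).$$

For every $\eta>0$ we have $k\log(3N/k)\le k\log(1/\eta)+3\eta N$. Take $\eta=\varepsilon/(\Lambda(\tau+1))^2$, and note that $\log\Lambda=O(C)$. The increase over all types is then

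$$O\Bigl(\varepsilon m+\sum_\tau k_\tau\bigl(C+\log(\tau+1)\bigr)\Bigr).$$

A phrase of type $\tau$ costs at least $\tau$ bits, and $\log(\tau+1)\le\varepsilon\tau+O(C)$. By (5), the increase is $O(\varepsilon\,\mathsf{OPT})$.

The algorithm finds a best parsing for the codes produced by each guess, and returns the smallest encoding found. ∎

By Lemma 1, when $z\ge n^{1-o(1)}$ the guarantee becomes $1+\varepsilon+o(1)$ for the size including the tables.

## 5 Arbitrary Length Codes

We now turn to the plain format. We first compute a parsing with cheap labels, ignoring its lengths. Each of its cuts can be moved within a window reaching a constant fraction of the way to an optimal cut. We show that the cuts can be placed in these windows so that their differences have short descriptions.

**Theorem 7.** *In the plain format, in either model, an encoding of size $O(\mathsf{OPT}\log\log n)$ can be found in deterministic polynomial time.*

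*Proof.* It suffices to treat the Huffman model with $n\ge4$. Put $B=\lceil\log n\rceil$, and fix an optimal encoding with parsing $P$. We construct three codes without knowing $P$, and use $P$ only to exhibit a parsing that is cheap under them.

*Anchors.* Apply Lemma 3 with $\varepsilon=1/2$ to all possible phrases, each with base cost 1, and trim the cover. We obtain a code $u$ and a parsing $Q$ with $r$ phrases, such that $r$ plus the total $u$-cost of its labels is $O(\mathsf{OPT})$. We use $u$ as the letter code.

Call the cuts of $Q$, including $0$ and $n$, *anchors*. Divide them into *blocks* of $B$ consecutive anchors. There are at most $r/B$ boundaries between blocks.

*Windows.* For an anchor $\alpha$ and a cut $\xi$ of $P$, put $t=\lfloor\log(|\alpha-\xi|+1)\rfloor\le B$. The *window* $W(\alpha,\xi)$ consists of the $2^t$ consecutive integers starting at $\alpha$ and extending towards $\xi$. We call $t$ its *scale*. The window lies between $\alpha$ and $\xi$, and $|\alpha-\xi|<2^{t+1}$. Form the following windows:

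- An anchor $\alpha$ that is a cut of $P$ gives $W(\alpha,\alpha)=\{\alpha\}$.
- A phrase $F$ of $P$ with end cuts $\xi<\xi'$ and with anchors strictly inside gives $W(\alpha,\xi)$ and $W(\alpha',\xi')$. Here $\alpha$ and $\alpha'$ are the first and last anchors strictly inside $F$.

In the second case, let $J_F$ be the smallest interval of cuts containing both windows. It lies within $F$, so it spans a copy with the distance of $F$.

List the windows from left to right as $W_0=\{0\},W_1,\dots,W_M=\{n\}$, where $M<2r$. Write $\alpha_j,\xi_j,t_j$ for their parameters. Both $\alpha_j$ and $\xi_j$ are nondecreasing, and no point of $W_{j-1}$ exceeds a point of $W_j$.

Two consecutive windows either come from the same $F$ and lie in $J_F$, or have consecutive anchors and lie in the phrase of $Q$ between those anchors. Each $J_F$ and each phrase of $Q$ serves at most one such pair. Hence *any* choice of points $y_j\in W_j$ defines a parsing with fewer than $2r$ phrases, after empty phrases are dropped. Its labels can be inherited from $Q$ and from the intervals $J_F$.

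*The distance code.* Consider all intervals of cuts

$$[\alpha-2^t+1\,..\,\alpha'+2^{t'}-1]$$

that span a copy, where $\alpha\le\alpha'$ are anchors in one block and $t,t'\in[1..B]$. There are $O(rB^3)$ of them. Apply Lemma 2, with the valid distances as admissible labels, to obtain a distribution $p$. Set

$$v_d(d)=2+\min\{u(d),\ \lceil\log(1/p(d))\rceil,\ B\}.$$

This is a code.

The intervals $J_F$ whose two anchors lie in one block are distinct members of this family, and there are at most $r$ of them. By Lemma 2, they can be given distances of total cost $\mathsf{OPT}+O(r\log B)$. At most $r/B$ other intervals $J_F$ exist, and their distances cost $O(B)$ each. Thus, for any choice of the $y_j$, flags and labels cost $O(\mathsf{OPT}\log B)$ in total.

*Choosing the cuts.* Group the windows by the block of their anchor. Each group consists of at most $2B$ consecutive windows. Place them in order at the leaves of a balanced binary tree, and play a knockout tournament in which the smaller scale wins, with ties broken arbitrarily. If window $i$ loses, let $\pi(i)$ be the window that beats it.

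For the winner of a group, put $y_i=\alpha_i$. Proceeding down the tournament, let every other $y_i$ be the unique point of $W_i$ congruent to $y_{\pi(i)}$ modulo $2^{t_i}$. Put $\Delta_i=y_i-y_{\pi(i)}$. Since $t_{\pi(i)}\le t_i$, this multiple of $2^{t_i}$ differs from each of

$$D=\alpha_i-\alpha_{\pi(i)}\qquad\text{and}\qquad D=\xi_i-\xi_{\pi(i)}$$

by less than $4\cdot2^{t_i}$. For either value of $D$, therefore,

$$\Delta_i=2^{t_i}\bigl(\lfloor D/2^{t_i}\rfloor+\theta\bigr)\qquad\text{for some }\theta\in[-4..4].\tag{7}$$

The second value of $D$ shows that the numbers $\Delta_i$ have a cheap code. Describe $\Delta_i$ by $t_i$, $\theta$, a sign, and the lengths of the phrases of $P$ between $\xi_i$ and $\xi_{\pi(i)}$. Write these lengths using the flags and length code of the optimal encoding, with one continuation bit per phrase. The descriptions are prefix-free, so the length of a shortest description defines a code.

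Matches at the same tournament depth involve disjoint ranges of windows. Each phrase of $P$ is therefore used in at most one description per depth. There are $O(\log B)$ depths, so the descriptions have total length $O((\mathsf{OPT}+r)\log B)$.

The first value of $D$ lets us compute a comparable code. Consider all tuples $(\alpha,\alpha',t,\theta,b)$, where $\alpha,\alpha'$ are anchors in one block, $t\in[0..B]$, $\theta\in[-4..4]$, and $b\in\{0,1\}$. Give each tuple the single admissible label

$$2^t\bigl(\lfloor(\alpha-\alpha')/2^t\rfloor+\theta\bigr).$$

There are $O(rB^2)$ tuples. An anchor is associated with at most two windows, so by (7) the $\Delta_i$ are labels of distinct tuples. Lemma 2 now gives a distribution $q$ with

$$\sum_i\log\frac1{q(\Delta_i)}=O(\mathsf{OPT}\log B).\tag{8}$$

*The length code.* For $\Delta\in[-n..n]$, put

$$\omega(\Delta)=2+\min\Bigl\{\Bigl\lceil\log\frac2{q(\Delta)+q(-\Delta)}\Bigr\rceil,\ B+2\Bigr\}.$$

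Then $\omega(-\Delta)=\omega(\Delta)$ and $\sum_\Delta2^{-\omega(\Delta)}\le1/2$.

Let $v_\ell(\ell)$ be the minimum cost of a walk from $0$ to $\ell$ within $[-n..n]$, where a step $\Delta$ costs $\omega(\Delta)$. These values are computed by shortest paths. Walks with $k$ steps contribute at most $2^{-k}$ to the Kraft sum, so $v_\ell$ is a code.

In each group, the edges $\{i,\pi(i)\}$ form a tree. For consecutive windows in the group, the tree path expresses $y_j-y_{j-1}$ as a sum of terms $\pm\Delta_i$. Every partial sum is a difference of two cuts, so this is an allowed walk.

Removing the edge $\{i,\pi(i)\}$ separates off the leaves of the subtournament won by $i$, which form a contiguous range. The edge therefore lies on at most two paths between consecutive windows. By (8), all lengths within groups cost $O(\mathsf{OPT}\log B)$.

The at most $r/B$ lengths between groups cost $O(B)$ each, using one-step walks. The entire parsing thus costs $O(\mathsf{OPT}\log B)$, and a shortest path finds one at least as cheap. ∎

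## 6 Lower Bounds

We first show hardness by making the choice of distances an instance of minimum-entropy set cover.

**Theorem 8.** *Fix any format whose distance buckets are singletons. In either model, computing $\mathsf{OPT}$ is NP-hard, and there is no fully polynomial-time approximation scheme unless $\mathrm P=\mathrm{NP}$.*

*Proof.* We reduce from Exact Cover by 3-Sets, which is NP-complete [6]. Given triples $S_1,\dots,S_k$ whose union is $[1..3q]$, it asks whether $q$ of them partition this set. By adding triples on new elements, make $q$ a power of two. Then take four disjoint copies of the instance, keeping the notation $q,k$ for the result. We may assume that $k$ is large.

Put $W=2^9k^2$. For each element $e$, take a word $U_e$ of length $2W$, with all letters of all these words distinct. A *fresh* letter is one that occurs only once in the final string. Let

$$s=T_kT_{k-1}\cdots T_1T_0Z,$$

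where each $T_j$ has $3q$ slots of length $2W$, filled as follows:

- For $j\ge1$, slot $e$ contains $U_e$ if $e\in S_j$, and fresh letters otherwise.
- Slot $e$ of $T_0$ contains $U_e$ with its odd positions replaced by fresh letters. We call its $W$ even positions *probes*.

The suffix $Z$ consists of fresh letters and pads the number $F$ of distinct letters to the next power of two. We have $n=O(k^4)$ and $F\ge2^9q$.

In any parsing, the first occurrences of the $F$ letters are literals. Every probe is isolated by fresh letters and is therefore a phrase by itself. A probe in slot $e$ is either a literal or a copy of length 1 with distance $6qWj$, for some $j$ with $e\in S_j$.

Put $\eta=1$ in the Huffman model and $\eta=0$ in the arithmetic model, and define

$$A=F(1+\log F)+3qW(1+\eta+\log q).$$

Suppose an exact cover exists. Copy the probes using its $q$ distances. Give these distances $\log q$ bits each, except for one that gets $\log q+1$ bits. This leaves room for all other distances at $O(\log n)$ bits each.

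Give each letter $\log F$ bits. Give length 1 a codeword of $\eta+O(1/n)$ bits, and all other length buckets $O(\log n)$ bits. Encode each repeated occurrence of a word $U_e$ before $T_0$ as one copy. The total size is

$$A+3W+O(k\log n)\le A+4W-1.$$

Now suppose there is no exact cover, and consider any encoding. The first occurrences and the probes need $F+3qW$ flags. If $t$ probes are literals, then by (1) the letter codewords cost at least

$$(F+t)\log(F+t)-2t\ge F\log F+t(\log F-2).$$

So we may charge $\log F-2\ge\log q+7$ bits to each literal probe.

Divide the probes into $W$ *columns* according to their position within a slot. We claim that each column costs at least $3q(\eta+\log q)+4$ bits, apart from flags.

If the column has no literal, let $k_j\le3$ be the number of its probes using $S_j$. By (1), its distances cost at least

$$3q\log q+\sum_jk_j\log(3/k_j).$$

Each of the four copies of the instance has some $k_j\in\{1,2\}$, which contributes more than 1 to the sum. The lengths cost at least $3q\eta$, so the claim holds.

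If the column has $t'\ge1$ literals, its distances cost at least

$$(3q-t')\log\frac{3q-t'}3\ge3q\log q-t'(\log q+2),$$

by (1) and convexity. Adding $(3q-t')\eta$ for lengths and $t'(\log q+7)$ for literals proves the claim again.

Thus $\mathsf{OPT}\ge A+4W$ when there is no exact cover. The two cases differ by at least 1 and $A$ is polynomial in $k$, which also excludes a fully polynomial scheme. ∎

Finally, we analyze the greedy parsing. In $\mathsf{GR}$ it is allowed the best choice of distances and codes. Our example adapts the idea from [9] of listing slowly changing words twice.

**Theorem 9.** *In every format and either model, $\mathsf{GR}/\mathsf{OPT}=O(\log n)$. There are infinitely many binary strings, with $z=\Theta(n/\log n)$, on which this ratio is $\Omega(\log n)$ in the plain format and $\Omega(\log n/\log\log n)$ in every format.*

*Proof.* The upper bound was noted in Section 2. For the lower bound, let $k=2^\mu$. For $i\in[0..k-1]$ with binary representation $b_1\cdots b_\mu$, put

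$$c_i=b_10b_20\cdots b_\mu0,\qquad U_i=110\,c_i\,00,\qquad V_i=110\,c_i\,10.$$

These $2k$ words $U_i,V_i$ are distinct and have length $h=2\mu+5$. Let $s=XY$, where

$$X=\prod_{i=0}^{k-1}U_iV_i,\qquad Y=\prod_{i=0}^{k-1}U_iV_i0.$$

Then $n=\Theta(k\log k)$. The substring $11$ occurs only at the beginnings of the words. Hence $U_i$ occurs exactly twice in $s$, as does $V_i$, and in both cases the occurrences are at distance $|X|+i$.

Consider $U_iV_i$ in $Y$. Either one greedy phrase contains $U_i$, or a greedy phrase starts inside $U_i$. In the latter case that phrase contains $V_i$, because the rest of $U_iV_i$ occurs earlier. Either way, some phrase must have distance $|X|+i$.

The greedy parsing therefore uses $k$ distinct distances. Codeword lengths plus extra bits satisfy the Kraft inequality over individual distances, so (1) gives $\mathsf{GR}\ge k\log k$ in every format.

For a better parsing, let $\rho_i$ be one plus the number of trailing zeros of $i\ge1$. Then $\sum_i\rho_i<2k$, and $c_i$ agrees with $c_{i-1}$ outside its last $2\rho_i$ letters. Copy the first $h-2-2\rho_i$ letters of $U_i$ from $U_{i-1}$, and likewise for $V_i$. The distance is $2h$ in $X$ and $2h+1$ in $Y$. Write all remaining letters as literals.

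This parsing has $O(k)$ phrases, so $z=\Theta(k)$. In the plain format, give each letter and each of the two distances one bit, and give the length $h-2-2\rho$ a codeword of $\rho$ bits. The size is $O(k)$.

In any format, all distances and lengths used are $O(\log n)$. Fixed-length codes for their buckets give size $O(k\log\log n)$. ∎

By Lemma 1, the bounds for these strings also hold when the tables are counted.

## 7 Concluding Remarks

For logarithmic length buckets and individually coded distances, Theorems 6 and 8 settle the approximability of the problem: there is a polynomial-time approximation scheme, and no fully polynomial one unless $\mathrm P=\mathrm{NP}$. For the plain format a gap remains between NP-hardness and the factor $O(\log\log n)$. We do not know whether a constant factor is achievable. Our reduction uses an unbounded alphabet and individually coded distances, and it is open whether either is necessary.

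The exponent of the running time in Theorem 6 depends heavily on $\varepsilon$. Theorem 5 avoids this dependence but still solves large linear programs, so a practical algorithm with a similar guarantee would be valuable. Our model also omits the context modelling and repeated-distance symbols of LZMA, and it does not account for the tables of extremely compressible strings. Extending the results to these settings remains open.
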